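\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Sharp growth of the ratio of species and resources]{On the sharp growth of the ratio of species and resources for the diffusive logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the stationary diffusive logistic equation, the ratio of the total population to the total resources is known to be unbounded in dimensions $n\ge2$. We find the exact asymptotics, as $K\to\infty$, of its supremum over all diffusion rates and all resources whose maximum is at most $K$ times their mean. In every smooth bounded habitat, this supremum is asymptotic to $\frac14(\log K)^2$ if $n=2$, to $\gamma(\Omega)K^{1/3}$ if $n=3$, to $8j_0^{-2}\sqrt{K/\log K}$ if $n=4$, and to $\sqrt{\kappa_nK}$ if $n\ge5$. Here $j_0$ is the first zero of the Bessel function $J_0$, and $\gamma(\Omega)$, $\kappa_n$ are given by variational formulas. The constant depends on the habitat precisely when $n=3$.
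\end{abstract}

\maketitle

\section{Introduction}

We study the Neumann problem
\begin{equation}\label{eq}
\begin{cases}
d\,\Delta u+u(m(x)-u)=0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$, where $d>0$ and $m$ lies in the set $L^\infty_+(\Omega)$ of nonzero nonnegative bounded functions. It describes the equilibrium density $u$ of a species which moves at rate $d$ in a closed habitat and feeds on the resource $m$. The following fact is classical.

\begin{proposition}[\cite{CC,CCbook}]
For all $d>0$ and $m\in L^\infty_+(\Omega)$, there is exactly one positive solution $u_{d,m}$ of \eqref{eq}. It belongs to $W^{2,p}(\Omega)$ for all finite $p$.
\end{proposition}

Lou \cite{Lou} observed that the ratio
\[
I(d,m):=\frac{\|u_{d,m}\|_{L^1(\Omega)}}{\|m\|_{L^1(\Omega)}}
\]
exceeds $1$ unless $m$ is constant, and Ni asked how large it can be. Bai, He and Li \cite{BHL} proved that its supremum is $3$ when $n=1$. Inoue and Kuto \cite{IK} proved that the supremum is infinite in a ball of dimension $n\ge2$. Heo and Kim \cite{HK} extended this to all smooth bounded domains, and Inoue \cite{In} treated the Dirichlet problem. For the maximization of the population at fixed $d$ under $L^1$ and $L^\infty$ constraints on $m$, see \cite{MNP,MR} and, in one dimension, \cite{HL,Na}.

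For $n\ge2$, what remains of Ni's question is how much can be gained from a given concentration of resources. Writing $\overline m$ for the mean of $m$, we set
\[
M_\Omega(K):=\sup\{\,I(d,m)\mid d>0,\ m\in L^\infty_+(\Omega),\ \|m\|_{L^\infty}\le K\overline m\,\}.
\]
The main estimate of \cite{IK} gives $M_\Omega(K)\ge c\log K$ for a ball. The identity $\int u^2=\int mu$ gives $M_\Omega(K)\le\sqrt K$. To our knowledge, the order of $M_\Omega(K)$ has not been determined in any dimension $n\ge2$. We determine both the order and the leading constant in all of them.

Two of the constants need a definition. Let $n=3$, and let $X\subset\overline\Omega$ be finite and nonempty. By Lemma \ref{V} below, the problem
\begin{equation}\label{VX}
\begin{cases}
\Delta V=V^2\ \text{ in }\Omega\setminus X,\qquad\partial_\nu V=0\ \text{ on }\partial\Omega\setminus X,\\
|x-z|^2V(x)\to2\ \text{ as }x\to z\in X
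\end{cases}
\end{equation}
has a unique positive solution $V_X$. With $\omega(X):=\#(X\cap\Omega)+\frac12\#(X\cap\partial\Omega)$, we define the dilation invariant number
\begin{equation}\label{gamma}
\gamma(\Omega):=\sup_X\frac{\int_\Omega V_X}{|\Omega|^{1/3}\,(\pi^4\omega(X)/6)^{2/3}}.
\end{equation}
Next let $n\ge5$, and let $m:\R^n\to[0,1]$ have compact support. Take the positive solution of $\Delta U+U(m-U)=0$ in the ball $B_R$ with $U=0$ on $\partial B_R$, or $U=0$ if there is none. Let $U_m$ be its increasing limit as $R\to\infty$, and put
\begin{equation}\label{kappa}
q(m):=\int_{\R^n}U_m(m-U_m),\qquad\kappa_n:=\sup_{m\not\equiv0}\frac{q(m)}{\int_{\R^n}m}.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a smooth bounded domain. As $K\to\infty$,
\[
M_\Omega(K)=(1+o(1))\,\Phi(K),\qquad
\Phi(K):=\begin{cases}
\frac14(\log K)^2&(n=2),\\[1mm]
\gamma(\Omega)\,K^{1/3}&(n=3),\\[1mm]
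8j_0^{-2}\sqrt{K/\log K}&(n=4),\\[1mm]
\sqrt{\kappa_nK}&(n\ge5).
\end{cases}
\]
Here $j_0=2.4048\ldots$ is the first positive zero of $J_0$. Moreover, $0<\gamma(\Omega)<\infty$ and $0<\kappa_n\le1/4$.
\end{theorem}

Proposition \ref{shape} shows that $\gamma(\Omega)$ does vary with $\Omega$.

Our lower estimates follow the strategy of \cite{BHL,IK} in concentrating the resource on small balls, and that of \cite{IK,HK} in using sub-solutions. Ours are modeled on the known profiles $(8-2n)|x|^{-2}$ $(n\le3)$ and $2|x|^{-2}/\log|x|$ $(n=4)$ for $\Delta u=u^2$; see \cite{BV,V1,V2}, where the critical role of dimension four also appears. The second logarithm for $n=2$ comes from the weak binding of planar Schr\"odinger operators \cite{Si}.

The upper estimates must cover arbitrarily fragmented resources. For $n\le4$ we show that $u$ is small away from a family of disjoint balls, each of which uses up a critical amount of resource. This resembles the coverings used to count eigenvalues \cite{Fe}. We then apply test functions in the manner of Baras and Pierre \cite{BP}. For $n\ge5$ we compare $u$ locally with the functions $U_m$.

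Section 2 collects the basic estimates. Sections 3 and 4 prove the lower and the upper estimate, respectively. Section 5 contains concluding remarks.

\section{Rescaling and basic estimates}

Divide $d$, $m$ and $u$ by $K\overline m$, and dilate $\Omega$ so that the diffusion rate becomes $1$. Then $M_\Omega(K)$ is the supremum of $\int_Du/\int_Dm$ over all $L>0$ and all $m$ such that
\begin{equation}\label{scaled}
D=L\Omega,\qquad0\le m\le1,\qquad|D|=K\int_Dm,
\end{equation}
where $u$ is the positive Neumann solution of $\Delta u+u(m-u)=0$ in $D$.

To remove the boundary, we glue two copies of $\overline D$ along $\partial D$ and extend $m$ and $u$ evenly. The result is a closed manifold $S$ whose metric is Lipschitz in boundary normal coordinates, and $u$ is a $W^{2,p}$ solution on $S$. Unless another domain is specified, integrals are over $S$. With $\mu:=\int m$, we have
\begin{equation}\label{basic}
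|S|=K\mu,\qquad0<u\le1,\qquad\int u^2=\int mu\le\mu.
\end{equation}

We write $B(y,r)$ for geodesic balls in $S$, and $B_r$ for Euclidean balls centered at $0$. Since $S$ is the dilation by $L$ of a fixed manifold, each $y\in S$ is the origin of a chart $\xi$ on $B(y,cL)$ in which the metric tensor is $\mathrm{Id}+O(|\xi|/L)$ and has derivatives $O(1/L)$. Put $|x|_y:=|\xi(x)|$. For $r=|x|_y$,
\begin{equation}\label{radial}
\Delta F(r)=F''+\frac{n-1}rF'+O\Bigl(\frac rL\Bigr)\Bigl(|F''|+\frac{|F'|}r\Bigr).
\end{equation}
On balls of radius $o(L)$, distances, volumes and Dirichlet integrals agree with the Euclidean ones up to factors $1+o(1)$.

We use standard local elliptic estimates \cite{GT}, the comparison principles for $\Delta v=v^2$ and for the logistic equation \cite{CCbook}, and two further tools.
\begin{itemize}
\item The Keller--Osserman bound \cite{Ke,Os}: if $v\ge0$ and $\Delta v\ge v^2$ in a ball of radius $r$, then $v\le C_0r^{-2}$ at its center. The usual barrier $Cr^2(r^2-|\xi|^2)^{-2}$ also works on $S$ for $r\le cL$.
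\item Kato's inequality \cite{Ka}: $\Delta v_+\ge\chi_{\{v>0\}}\Delta v$ weakly. Likewise $\Delta\min_jF_j\le\sum_j\chi_{E_j}\Delta F_j$ for a finite family, where $\{E_j\}$ is a partition such that $F_j$ attains the minimum on $E_j$.
\end{itemize}

The first lemma identifies the critical amount of resource. Put $b_3:=\pi/2$, $b_4:=j_0$ and $a_n:=|B_{b_n}|$, so that $a_3=\pi^4/6$ and $a_4=\pi^2j_0^4/2$.

\begin{lemma}\label{crit}
Let $0\le m\le1$, $\int_{B_r}m\le a$ and $\phi\in H^1_0(B_r)$. Then
\begin{equation}\label{form}
\int_{B_r}m\phi^2\le\int_{B_r}|\nabla\phi|^2\times
\begin{cases}
\frac a{4\pi}\bigl(1+\log\frac{\pi r^2}a\bigr)&(n=2,\ a\le\pi r^2),\\[1mm]
(a/a_n)^{2/n}&(n=3,4).
\end{cases}
\end{equation}
Conversely, let $n\in\{3,4\}$ and $b>b_n$. If $L$ is large and $m=1$ on $B(y,b)\subset S$, then $u\ge c$ on $B(y,b)$, with $c>0$ independent of $L$.
\end{lemma}

\begin{proof}
By Schwarz symmetrization we may assume in \eqref{form} that $\phi$ is radial and that $m$ is the characteristic function of the centered ball of volume $a$. For $n=2$, integrate the inequality $\phi(x)^2\le\frac1{2\pi}\log(r/|x|)\|\nabla\phi\|_2^2$ over this ball.

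For $n=3,4$, we may assume by scaling that $a=a_n$. On $[0,b_n]$ let $h(s)=s^{-1}\sin s$ if $n=3$, and $h(s)=s^{-1}J_1(s)$ if $n=4$. Then $(s^{n-2}h)'$ equals $\cos s$ or $sJ_0(s)$, and vanishes at $b_n$. Continuing $h$ by a multiple of $s^{2-n}$, we get a positive $C^1$ solution of $\Delta h+\chi_{B_{b_n}}h=0$ in $\R^n$. Testing with $\phi^2/h$ gives \eqref{form}.

Since $\int_{B_{b_n}}h^2=\int_{\R^n}|\nabla h|^2$, for $b>b_n$ a cutoff $\phi$ of $h$ satisfies $\int_{B_b}\phi^2>\int_{\R^n}|\nabla\phi|^2$. Transfer $\phi$ to $S$ by the chart at $y$. Testing the equation of $u$ with $\phi^2/u$ gives $\int u\phi^2\ge\int m\phi^2-\int|\nabla\phi|^2\ge c$ for large $L$. The Harnack inequality finishes the proof.
\end{proof}

\begin{lemma}\label{sub}
Let $n\in\{2,3\}$, $0<\e<1/4$, $A\ge0$ and
\[
g_A(r):=\frac{8-2n-6\e}{r^2\,(1+(A/r)^\e)}.
\]
Then $g_A$ is decreasing and $\Delta g_A\ge g_A^2$ in $\R^n\setminus\{0\}$. Moreover, there is $\delta=\delta(\e,\Omega)>0$ with the following property. If $v>0$ and $\Delta v\le v^2$ in $\{r'<|x|_y<\delta L\}$, and $v\ge g_A(r')$ on $\{|x|_y=r'\}$, then $v\ge g_A(|x|_y)-g_A(\delta L)$ in this annulus.
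\end{lemma}

\begin{proof}
Write $g_A=r^{-2}z(\log r)$. Then $|z'|\le\e z$ and $|z''|\le\e^2z$, so in $\R^n$
\[
\Delta g_A=r^{-4}\bigl(z''+(n-6)z'+(8-2n)z\bigr)\ge(8-2n-5\e)r^{-4}z\ge g_A^2+\e r^{-4}z.
\]
The last term absorbs the error in \eqref{radial} for $r\le\delta L$. Now apply the comparison principle.
\end{proof}

\section{Construction of maximizing sequences}

In this section we assume $0\in\Omega$ and prove the following estimate.

\begin{theorem}\label{lower}
We have $M_\Omega(K)\ge(1-o(1))\Phi(K)$ as $K\to\infty$.
\end{theorem}

We need one lemma for $n=3$ and one for $n\ge4$.

\begin{lemma}\label{V}
Let $n=3$. Then \eqref{VX} has a unique positive solution, and $\gamma(\Omega)<\infty$. If $b>\pi/2$ and $m$ is the characteristic function of the $b$-neighborhood of $LX$ in $D$, then
\[
\liminf_{L\to\infty}\frac1L\int_Du\ge\int_\Omega V_X.
\]
\end{lemma}

\begin{proof}
By the Keller--Osserman bound, the functions $L^2u(L\,\cdot)$ converge along subsequences, locally uniformly in $\overline\Omega\setminus X$. Each limit $V$ is a Neumann solution of $\Delta V=V^2$ with
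\begin{equation}\label{KO}
V\le C\dist(\cdot,X)^{-2},\qquad C=C(\Omega).
\end{equation}
Fix $z\in X$, and let $r=|x|_z$ on the double of $\Omega$. By Lemma \ref{crit}, we can apply Lemma \ref{sub} to $u$ with $y=Lz$, $r'=1$ and $A$ independent of $L$. In the limit, $V\ge(2-6\e)(r^{-2}-\delta^{-2})$ for $r<\delta$.

For the opposite bound let $W:=(2+\e)r^{-2}+\eta r^{-5/2}+C_\e$ with $\eta>0$. In a small punctured ball independent of $\eta$,
\[
\Delta W\le(1+O(r))\bigl(2(2+\e)r^{-4}+\tfrac{15}4\eta r^{-9/2}\bigr)\le W^2.
\]
By \eqref{KO}, $W\ge V$ near $z$, and also on the boundary of the ball if $C_\e$ is large. Hence $V\le W$. Letting $\eta\to0$ and then $\e\to0$, we see that $r^2V\to2$, so $V$ solves \eqref{VX}.

If $V'$ is another solution and $\theta>1$, then $\theta V'$ is a super-solution which exceeds $V$ near $X$. Thus $V\le\theta V'$, and uniqueness follows. Fatou's lemma gives the asserted inequality. Finally, \eqref{KO} yields $\int_\Omega V_X\le C(s\,\#X+s^{-2}|\Omega|)$ for all $s>0$. The choice $s^3=|\Omega|/\#X$ shows that $\gamma(\Omega)<\infty$.
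\end{proof}

Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^n$.

\begin{lemma}\label{flux}
Let $n\ge4$ and $q>0$. Put $Q(r):=q/\log r$ if $n=4$, and $Q(r):=q$ if $n\ge5$. Fix $m$ with $0\le m\le1$ and support in $\overline{B_b}$. Suppose that $g>0$ satisfies $\Delta g\ge g^2$ outside $B_b$, that $\liminf_{L\to\infty}\min_{\partial B_b}(u-g)>0$, and that
\[
g=Q(|x|)\bigl(\Gamma+o(|x|^{2-n})\bigr),\qquad\nabla g=Q(|x|)\bigl(\nabla\Gamma+o(|x|^{1-n})\bigr)
\]
at infinity. Then $\int_Du\ge(1-o(1))\sqrt{Q(L)|D|}$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_0(\cdot/L)$, where $\zeta_0\in C_c^\infty(\Omega)$, $0\le\zeta_0\le1$ and $\zeta_0=1$ near $0$. Put $E:=2\nabla\zeta\cdot\nabla g+g\Delta\zeta$. With $\Gamma$ in place of $g$, this function would have integral $1$. Hence
\[
|E|\le CQ(L)L^{-n},\qquad t^2:=\frac1{|D|}\int_DE=(1+o(1))\frac{Q(L)}{|D|},
\]
where we take $t>0$. Note that $Q(L)L^{2-n}=o(t)$, because $Q(L)L^{4-n}\to0$.

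Let $H$ be the Neumann solution of $\Delta H=t^2-E$ in $D$ with $\max H=0$. By scaling, $|H|\le CQ(L)L^{2-n}=o(t)$. In $D':=D\setminus B_b$, the function $v:=\zeta g+H+t$ satisfies
\[
(1-o(1))t\le v\le\zeta g+t,\qquad\Delta v=\zeta\Delta g+t^2\ge v^2-2t\zeta g.
\]
Also $v<u$ on $\partial B_b$ for large $L$, and $\Delta u=u^2$ in $D'$. Kato's inequality gives $\int_{D'}(v^2-u^2)_+\le2t\int_{D'}\zeta g\le CtQ(L)L^2$. Since $v\ge t/2$, we obtain $\int_{D'}(v-u)_+\le CQ(L)L^2=o(t|D|)$. Therefore $\int_Du\ge(1-o(1))t|D|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
In each case we specify $m$ and choose $L$ so that \eqref{scaled} holds.

\emph{The case $n=2$.} Fix $0<\e<1/4$ and set
\[
\ell:=\tfrac14\log K,\qquad b^2:=\frac{2(1+3\e)}\ell,\qquad m:=\chi_{B_b},\qquad r_1:=be^{\ell-1/2}.
\]
Then $\log L=(2+o(1))\ell$. Define a radial $C^1$ function by $h=1-r^2/(2\ell b^2)$ for $r\le b$, and $h=\ell^{-1}\log(r_1/r)$ for $b\le r\le r_1$. Put $v:=\tau h^{1+\e}$ with $\tau:=\e(\ell r_1)^{-2}$. For large $K$,
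\begin{align*}
\Delta v+v&\ge\tau h^\e\Bigl(h-\frac{1+\e}{1+3\e}\Bigr)\ge\e\tau h^\e\ge v^2&&(r<b),\\
\Delta v&=\frac{\tau\e(1+\e)h^{\e-1}}{\ell^2r^2}\ge\tau^2\ge v^2&&(b<r<r_1).
\end{align*}
Thus $v$ is a sub-solution vanishing on $\partial B_{r_1}$, and $u\ge v$. On the circle of radius $r':=r_1/e$, this gives $u\ge\e e^{-2}\ell^{-4}(r')^{-2}$. So Lemma \ref{sub} applies with $A:=r'\ell^{5/\e}$, in Euclidean coordinates. Since $\log A=(1+o(1))\ell$, integration over $A<r<\delta L$ yields
\[
\int_Du\ge2\pi(4-6\e)\log(L/A)-C_\e=2\pi(4-6\e-o(1))\ell.
\]
Divide by $\int_Dm=2\pi(1+3\e)/\ell$. As $\e$ is arbitrary, $M_\Omega(K)\ge(4-o(1))\ell^2$.

\emph{The case $n=3$.} Take $m$ as in Lemma \ref{V}. Then $\int_Dm\to\omega(X)|B_b|$ and $L^3|\Omega|=K\int_Dm$, so
\[
\liminf_{K\to\infty}\frac{M_\Omega(K)}{K^{1/3}}\ge\frac{\int_\Omega V_X}{|\Omega|^{1/3}(\omega(X)|B_b|)^{2/3}}.
\]
Let $b\searrow\pi/2$ and take the supremum over $X$.

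\emph{The case $n=4$.} Let $m=\chi_{B_b}$ with $b>j_0$, and let $g=2r^{-2}(\log r+A)^{-1}$. Then $\Delta g=g^2+4r^{-4}(\log r+A)^{-3}$ and $\Gamma=(4\pi^2r^2)^{-1}$. By Lemma \ref{crit}, the hypotheses of Lemma \ref{flux} hold with $q=8\pi^2$ if $A$ is large. Since $\log L=(\frac14+o(1))\log K$,
\[
M_\Omega(K)\ge(1-o(1))\sqrt{\frac{32\pi^2K}{|B_b|\log K}}=\frac{8-o(1)}{b^2}\sqrt{\frac K{\log K}}.
\]
Let $b\searrow j_0$.

\emph{The case $n\ge5$.} Let $m$ be as in \eqref{kappa} and $U=U_m$. Since $0\le U\le\min\{1,\Gamma*m\}$, we have $f:=U(m-U)=O(|x|^{4-2n})=O(|x|^{-n-1})$ and $U=\Gamma*f$. Hence
\[
U=q(m)\Gamma+o(|x|^{2-n}),\qquad\nabla U=q(m)\nabla\Gamma+o(|x|^{1-n}).
\]
From $f\le m^2/4$ we get $\kappa_n\le1/4$. If $m=\chi_{B_b}$ with $b$ large, then $U>0$. Comparison outside $B_b$ with the sub-solution $c(r^{2-n}+r^{1-n})$, for small $c>0$, gives $q(m)>0$. Thus $\kappa_n>0$.

Now take any $m$ with $q(m)>0$. The solution $u$ lies above the Dirichlet solution in each ball $B_R\subset D$. So Lemma \ref{flux} applies to $g=\theta U_m$ for $0<\theta<1$, and gives $M_\Omega(K)^2\ge(\theta-o(1))Kq(m)/\int_{\R^n}m$. Let $\theta\nearrow1$ and take the supremum over $m$.
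\end{proof}

\section{Upper estimates for arbitrary resources}

\begin{theorem}\label{upper}
Under \eqref{scaled}, we have $\int u\le(1+o(1))\Phi(K)\mu$ as $K\to\infty$, uniformly in $L$ and $m$.
\end{theorem}

All error terms in this section are uniform in $L$ and $m$. We first dispose of small $\mu$.

\begin{lemma}\label{small}
There is $c=c(\Omega)>0$ such that, for $K\ge e^2$, we have $\int u\le2\mu$ if $n\ge3$ and $\mu\le c$, or if $n=2$ and $\mu\le c/\log K$.
\end{lemma}

\begin{proof}
Let $\overline u$ be the mean of $u$. For $n\ge3$, the H\"older and Sobolev--Poincar\'e inequalities give $\int m(u-\overline u)^2\le C\mu^{2/n}\int|\nabla u|^2$. For $n=2$, we use $\|u-\overline u\|_{2p}^2\le Cp|S|^{1/p}\|\nabla u\|_2^2$ with $p=\log K$, and obtain the factor $CpK^{1/p}\mu=Ce\mu\log K$ instead. If $c$ is small, these factors are at most $1/2$. Then
\[
\int|\nabla u|^2+\int u^3=\int mu^2\le\int|\nabla u|^2+2\overline u^2\mu,
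\]
and Jensen's inequality gives $\overline u|S|\le2\mu$.
\end{proof}

From now on we may therefore assume that
\begin{equation}\label{large}
L^2\ge cK/\log K\quad(n=2),\qquad L^n\ge cK\quad(n\ge3).
\end{equation}
For $n\le4$, fix $0<\e<1/4$ and set
\begin{align*}
R&:=K^{1/2}(\log K)^{-3/4},&a(r)&:=2\pi(1-\e)/\log r&&(n=2),\\
R&:=K^{1/n}/\log K,&a(r)&:=(1-\e)a_n&&(n=3,4).
\end{align*}
By \eqref{large}, $R=o(L)$. The next lemma is the main step in these dimensions.

\begin{lemma}\label{cover}
Let $2\le n\le4$. There are $r_0\ge3$ and $C$, depending only on $\e$ and $\Omega$, such that the following holds for large $K$. There is a reflection invariant family of $N\ge0$ disjoint balls $B(x_j,r_j)\subset S$ with $r_0\le r_j\le R$ and
\begin{equation}\label{cost}
\sum_{j=1}^Na(r_j)\le\mu,
\end{equation}
for which $\rho(x):=\min\bigl\{R,\ \min_j\max\{r_j,\dist(x,x_j)\}\bigr\}$ satisfies
\begin{equation}\label{decay}
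u\le C\rho^{-2}\sqrt{\log\rho}\quad(n=2),\qquad u\le C\rho^{-(6-n)/2}\quad(n=3,4).
\end{equation}
\end{lemma}

\begin{proof}
We consider only radii $r=2^kr_0\le R$ with $k\ge0$. Call $B(y,r)$ \emph{heavy} if $\int_{B(y,r)}m\ge a(r)$.

Suppose first that $B(y,r)$ is not heavy. If $r_0$ and $K$ are large, \eqref{form} gives $\int m\phi^2\le(1-\e/4)\int|\nabla\phi|^2$ for all $\phi\in H_0^1(B(y,r))$. Let $\eta$ be a cutoff for this ball, with $\eta=1$ on $B(y,r/2)$ and $|\nabla\eta|\le C/r$. Put $\phi:=u\eta^3$. Testing the equation with $u\eta^6$, we find
\[
\int\bigl(|\nabla\phi|^2-m\phi^2+u^3\eta^6\bigr)=9\int u^2\eta^4|\nabla\eta|^2\le\int u^3\eta^6+Cr^{n-6}.
\]
Hence $\int|\nabla\phi|^2\le Cr^{n-6}$. Since $-\Delta u\le u$, the local maximum principle gives $u(y)^2\le C\int_{B(y,1)}\phi^2$. Applying \eqref{form} to the weight $\chi_{B(y,1)}$, we get
\begin{equation}\label{light}
u(y)^2\le Cr^{-4}\log r\quad(n=2),\qquad u(y)^2\le Cr^{n-6}\quad(n=3,4).
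\end{equation}

Call a ball \emph{regular} if it is centered on $\partial D$ or does not meet $\partial D$. Such a ball is equal to, or disjoint from, its mirror image. Run through the radii in increasing order. At each radius select heavy regular balls, together with their mirror images, for as long as they can be taken disjoint from all balls selected before. Then \eqref{cost} holds, and each heavy regular ball meets a selected ball of no larger radius.

Let $B(y,r)$ be heavy, with $2r\le R$. If it is not regular, it contains a point $z\in\partial D$. Then $B(z,2r)$ is regular, and it is heavy because $a$ is nonincreasing. In either case there is $j$ with $r_j\le2r$ and $\dist(y,x_j)\le5r$, so that $\rho(y)\le5r$.

If $\rho(y)>10r_0$, choose $r$ with $\rho(y)/10\le r<\rho(y)/5$. Then $B(y,r)$ is not heavy, and \eqref{light} gives \eqref{decay}. If $\rho(y)\le10r_0$, then \eqref{decay} follows from $u\le1$.
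\end{proof}

For $n\ge5$ we use the following local inequality instead.

\begin{lemma}\label{local}
Let $n\ge5$. Fix $0<\delta<1/2$ and $\Lambda\ge2\delta^{-3}$, and put
\[
t:=\delta^3\Lambda^{-2},\qquad T:=C_0(\delta\Lambda)^{-2},\qquad h(s):=s(s-t)_+.
\]
If $L$ is large, then for all $m$ with $0\le m\le1$ and all $y\in S$,
\begin{equation}\label{loc}
\begin{split}
\int_{B(y,(1-\delta)\Lambda)}mu\le{}&\int_{B(y,\Lambda)}\bigl((\kappa_n+C_1\delta)m+\delta u^2\bigr)\\
&+\int_{B(y,(1+\delta)\Lambda)}h(u)+\int_{B(y,\Lambda/\delta)}h(\min\{u,T\}),
\end{split}
\end{equation}
where $C_1$ depends only on $n$.
\end{lemma}

\begin{proof}
We first prove \eqref{loc}, with strict inequality and $y=0$, for a solution $0<u\le1$ in all of $\R^n$. Put
\[
m':=m\chi_{B_\Lambda},\qquad a:=\int_{B_\Lambda}m,\qquad U:=U_{m'},\qquad w:=u-U.
\]
By comparison, $w\ge0$. The operator $-\Delta-m'+U$ is nonnegative. Indeed, either $U$ is a positive solution for it, or $U\equiv0$ and the principal Dirichlet eigenvalue of $-\Delta-m'$ is nonnegative in every ball \cite{CC}.

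In $B_\Lambda$ we have $(-\Delta-m'+U)w=-uw$. Let $\eta$ be a cutoff for $B_\Lambda$ with $\eta=1$ on $B_{(1-\delta)\Lambda}$ and $|\nabla\eta|\le2/(\delta\Lambda)\le\delta^2$. Testing with $w\eta^2$ gives
\[
\int_{B_\Lambda}w^3\eta^2\le\int_{B_\Lambda}uw^2\eta^2\le\int_{B_\Lambda}w^2|\nabla\eta|^2\le\delta^4\int_{B_\Lambda}u^2.
\]
Since $w\le\delta+\delta^{-2}w^3$ and $q(m')\le\kappa_na$, it follows that
\begin{equation}\label{step}
\int_{B_{(1-\delta)\Lambda}}mu\le(\kappa_n+\delta)a+\delta^2\int_{B_\Lambda}u^2+\int_{\R^n}U^2.
\end{equation}

Outside $B_\Lambda$, the Keller--Osserman bound gives $U\le C_0(|x|-\Lambda)^{-2}$. In particular $U\le T$ outside $B_{(1+\delta)\Lambda}$. As $U$ is subharmonic outside $B_\Lambda$ and tends to zero, we also get $U\le C\Lambda^{n-4}|x|^{2-n}$ for $|x|\ge2\Lambda$. Together with $U\le\Gamma*m'$, this yields
\[
\int_{|x|>\Lambda/\delta}U^2\le Ca\Lambda^{n-4}(\Lambda/\delta)^{4-n}\le C\delta a,\qquad t\int_{B_{\Lambda/\delta}}U\le Ct(\Lambda/\delta)^2a=C\delta a.
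\]
Using $U^2\le tU+h(U)$, $U\le u$ and the monotonicity of $h$, we obtain
\[
\int_{\R^n}U^2\le C\delta a+\int_{B_{(1+\delta)\Lambda}}h(u)+\int_{B_{\Lambda/\delta}}h(\min\{u,T\}).
\]
With \eqref{step} and $\delta^2<\delta$, this proves the strict inequality.

Suppose now that \eqref{loc} fails along a sequence $(L_k,m_k,u_k,y_k)$ with $L_k\to\infty$. In the charts at $y_k$, pass to a subsequence such that $m_k\to m$ weakly-$*$ and $u_k\to u$ in $C^1_{\rm loc}$. The limit solves the equation in $\R^n$, so either $u>0$ or $u\equiv0$. The first case contradicts the strict inequality. In the second, $u_k\le\kappa_n$ on $B(y_k,\Lambda)$ for large $k$, so \eqref{loc} holds after all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For $n\le4$ we use the balls of Lemma \ref{cover} and write $|x|_j:=|x|_{x_j}$. In the minima below, the $j$-th term is omitted where the chart at $x_j$ is not defined. This is harmless because $R=o(L)$.

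\emph{The case $n=2$.} Let
\[
\psi:=\tfrac14\min\bigl\{R^2,\ \min_j(|x|_j^2+r_j^2)\bigr\}.
\]
By \eqref{radial} and Kato's inequality, $\Delta\psi\le1+o(1)$. By \eqref{decay}, $\psi u\le C\sqrt{\log K}$. Testing the equation with $\psi$ gives
\[
\int\psi u^2\le(1+o(1))\int u+C\mu\sqrt{\log K}.
\]
Since $(\int u)^2\le\int\psi u^2\int\psi^{-1}$, we deduce that
\begin{align*}
\int u&\le(1+o(1))\int\psi^{-1}+C\mu\sqrt{\log K}\\
&\le(1+o(1))\sum_j8\pi\log\frac R{r_j}+C\mu(\log K)^{3/2},
\end{align*}
where we used $|S|R^{-2}=\mu(\log K)^{3/2}$. Now $4\log r_j\log(R/r_j)\le(\log R)^2$. Hence, by \eqref{cost},
\[
\sum_j8\pi\log\frac R{r_j}\le(\log R)^2\sum_j\frac{2\pi}{\log r_j}\le\frac{(\log K)^2}{4(1-\e)}\,\mu.
\]
As $\e$ is arbitrary, the claim follows.

\emph{The case $n=3$.} Let $X$ be the set of centers $x_j$ in $\overline D$, so that $\omega(X)=N/2$. Let $V$ be the even extension of the solution of \eqref{VX} in $D$, with $V=0$ if $N=0$. By \eqref{gamma} and \eqref{cost},
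\begin{equation}\label{intV}
\int V\le\gamma(\Omega)|S|^{1/3}(a_3N)^{2/3}\le(1-\e)^{-2/3}\gamma(\Omega)K^{1/3}\mu.
\end{equation}
Put $\psi:=\min\{R,\min_j|x|_j\}^{3/2}$, so that $\psi u\le C$ by \eqref{decay}. Lemma \ref{sub}, with $A=0$ and with $1/100$ in place of $\e$, shows that $V\ge1.9\,|x|_j^{-2}$ where $|x|_j\le R$, provided that $K$ is large. Since $\Delta r^{3/2}=(\frac{15}4+o(1))r^{-1/2}$ for $r\le R$, we have $\Delta\psi\le2V\psi$.

The function $w:=(u-V)_+$ vanishes near the centers and satisfies $\Delta w\ge w^2+2Vw-mu$. Testing with $\psi$ gives $\int\psi w^2\le\int\psi mu\le C\mu$. Moreover,
\[
\int\psi^{-1}\le CNR^{3/2}+|S|R^{-3/2}\le CK\mu R^{-3/2}.
\]
Thus $\int w\le CK^{1/2}R^{-3/4}\mu=o(K^{1/3})\mu$. Adding \eqref{intV} proves the claim.

\emph{The case $n=4$.} Choose $\sigma>0$ and a smooth nondecreasing function $\theta$ on $\R$ such that
\[
\theta=0\text{ on }(-\infty,\sigma],\qquad\theta(1)=1,\qquad\theta'(1)>0,\qquad\int_0^1\bigl((\theta^2)'\bigr)^2ds\le1+\e.
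\]
This is done by smoothing $\sqrt{s_+}$ near $0$. Put $F_j:=\theta(\log|x|_j/\log R)^4$ and $\psi:=\min\{1,\min_jF_j\}$. The first two derivatives of $\theta^4$ are $O(\theta^2)$ on $[0,1]$. So \eqref{radial} gives, for $1\le r=|x|_j\le R$,
\[
|\Delta F_j|\le\frac{4\theta^2\bigl((\theta^2)'+o(1)\bigr)}{r^2\log R},\qquad\text{whence}\qquad
u\Delta F_j-F_ju^2\le\frac{4\bigl((\theta^2)'+o(1)\bigr)^2}{r^4(\log R)^2}.
\]
The last expression has integral at most $8\pi^2(1+\e+o(1))/\log R$ over $1\le r\le R$. Where $\psi>0$, \eqref{decay} gives $u\le CR^{-\sigma}$. We test the equation with $\psi$ and use Kato's inequality and \eqref{cost}:
\[
\int_{\{\psi=1\}}u^2\le\frac{8\pi^2(1+\e+o(1))}{\log R}\,N+CR^{-\sigma}\mu\le\frac{1+\e+o(1)}{1-\e}\cdot\frac{64\,\mu}{j_0^4\log K}.
\]
Also $|\{\psi<1\}|\le CNR^4\le C\mu R^4$. By \eqref{basic},
\[
\int u\le\Bigl(K\mu\int_{\{\psi=1\}}u^2\Bigr)^{1/2}+CR^2\mu.
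\]
The claim follows because $R^2=\sqrt K/(\log K)^2$.

\emph{The case $n\ge5$.} Here $C$ depends only on $n$. Fix $\delta\in(0,1/2)$ and an integer $J\ge\delta^{-n-11}$. For $1\le i\le J$, let $t_i$, $T_i$, $h_i$ correspond to $\Lambda_i:=2^i\delta^{-3}$ in Lemma \ref{local}. Integrate \eqref{loc} over $y\in S$ and divide by $|B_{\Lambda_i}|$. By \eqref{basic}, \eqref{large} and $h_i(u)\le u^2$, we get for large $K$
\[
\int_{\{u\le t_i\}}u^2\le\int\bigl(u^2-h_i(u)\bigr)\le(\kappa_n+C\delta)\mu+\delta^{-n}\int h_i(\min\{u,T_i\}).
\]
The numbers $T_i=C_0\delta^{-5}t_i$ form a geometric sequence, so
\[
\sum_ih_i(\min\{u,T_i\})\le\sum_{i:\,t_i<u}T_i^2\le C\delta^{-10}u^2.
\]
Hence, for some $i\le J$, we have $\delta^{-n}\int h_i(\min\{u,T_i\})\le C\delta\mu$. Splitting $\int u$ at the level $t_i$, we conclude that
\[
\int u\le\sqrt{(\kappa_n+C\delta)K}\,\mu+\mu/t_J.
\]
Let $K\to\infty$ and then $\delta\to0$.
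\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorems \ref{lower} and \ref{upper}. The bounds on $\gamma(\Omega)$ and $\kappa_n$ were obtained in Lemma \ref{V} and in the proof of Theorem \ref{lower}.
\end{proof}

\section{Concluding remarks}

Let us return to the variables of \eqref{eq}, with $\overline m=1$ and $\|m\|_{L^\infty}=K$, so that $d=K/L^2$.

For $n=2$, one small disk of resource is asymptotically optimal, with $d$ close to $|\Omega|\log K/(8\pi)$. In the unit disk this is the resource used in \cite{IK}. The gain from $\log K$ to $(\log K)^2$ comes from letting $d$ grow instead of keeping it fixed.

For $n\ge4$, a resource concentrated near one point is again asymptotically optimal, and $d$ has the order $K^{1-2/n}$ chosen in \cite{IK}. Most of the population forms an almost constant background fed by the flux out of the resource region. This is why the shape of the habitat plays no role.

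For $n=3$, the rate $d$ has the same order $K^{1-2/n}$, but the population follows the nonconstant profile $V_X$, and the shape matters.

\begin{proposition}\label{shape}
Every smooth bounded convex $\Omega\subset\R^3$ satisfies $\gamma(\Omega)<37.1/\pi^2$, and a ball satisfies $\gamma(\Omega)\ge28.8/\pi^2$. There are smooth bounded domains with $\gamma(\Omega)>38/\pi^2$.
\end{proposition}

\begin{proof}
Write $\omega=\omega(X)$ and $V=V_X$, and define $r_*$ by $|\Omega|=\frac{4\pi}3\omega r_*^3$. The quotient in \eqref{gamma} equals $3\int_\Omega V/(\pi^3\omega r_*)$. For $\Omega=B_1$ and $X=\{0\}$, the function $2r^{-2}+2r^2$ is a sub-solution of \eqref{VX} with integral $9.6\pi$. This gives the bound for a ball.

Let $\Omega$ be convex. Put
\[
R:=r_*/2,\qquad s:=\dist(\cdot,X)/R,\qquad\psi:=\tfrac9{28}R^2\min\{s,1\}^{4/3},\qquad k:=s^{-2/3}\chi_{\{s<1\}}.
\]
For $z\in X$, the part of $\Omega\cap\{s<1\}$ nearest to $z$ is convex. There $\Delta\psi=k$, and $\partial_\nu\psi\ge0$ on its boundary. Hence $\int_\Omega\psi V^2=-\int_\Omega\nabla\psi\cdot\nabla V\le\int_\Omega kV$. The singularities contribute nothing, because $V+r|\nabla V|=O(r^{-2})$ for $r=|x-z|$. Therefore
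\[
\int_\Omega V\le\int_\Omega\frac{(1+k)^2}{4\psi}\le\frac79\Bigl(\frac{|\Omega|}{R^2}+4\pi R\omega\int_0^1\bigl(s^{2/3}+2+s^{-2/3}-s^2\bigr)ds\Bigr)=\frac{1666}{135}\pi\omega r_*.
\]
Here we used that $\Omega$ contains at most half of any ball centered on $\partial\Omega$. Thus $\pi^2\gamma(\Omega)\le1666/45<37.1$.

For the last assertion, remove from $B_1$ a thin circular cone with vertex $0$, and round the rim so that the resulting set $\Omega_0$ stays star-shaped about $0$. Then round the vertex inside $B_\sigma$, by the $\sigma$-dilate of a fixed smoothing, to get a smooth domain $\Omega_\sigma$ with $0\in\partial\Omega_\sigma$. Let $X=\{0\}$, so that $\omega=1/2$.

Inside $B_3$, the domain of $\sigma^2V(\sigma\,\cdot)$ does not depend on $\sigma$ for small $\sigma$. The local comparison of Lemma \ref{sub} with $A=0$, the Keller--Osserman bound and the Harnack inequality therefore give $V\ge c\sigma^{-2}$ on $\Omega_\sigma\cap\partial B_\sigma$, with $c$ independent of $\sigma$. On $\partial\Omega_\sigma\setminus B_\sigma$ we have $x\cdot\nu\ge0$, and so $\partial_\nu g_A\le0$. By comparison, $V\ge g_A$ in $\Omega_\sigma\setminus B_\sigma$ for $A=C_\e\sigma$. Hence $\liminf_{\sigma\to0}\int_{\Omega_\sigma}V\ge2\int_{\Omega_0}|x|^{-2}$. As $\Omega_0$ approaches $B_1$, this bound tends to $8\pi$ and $r_*$ tends to $2^{1/3}$. The resulting lower bound for $\pi^2\gamma$ tends to $24\cdot2^{2/3}>38$.
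\end{proof}

We have not found closed forms for $\gamma(\Omega)$ or $\kappa_n$. In particular, we do not know whether the supremum in \eqref{kappa} is attained by the characteristic function of a ball.

\end{document}
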